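\documentclass[aps,twocolumn,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\kB}{k_\mathrm{B}}
\newcommand{\GP}{\Gamma_\mathrm{P}}
\newcommand{\GU}{\Gamma_\mathrm{U}}
\newcommand{\sL}{\sigma_\mathrm{L}}
\newcommand{\sR}{\sigma_\mathrm{R}}
\newcommand{\sD}{\sigma_\mathrm{D}}
\newcommand{\kD}{k_\mathrm{D}}
\newcommand{\lD}{\lambda_\mathrm{D}}
\newcommand{\um}{\mu\mathrm{m}}

\begin{document}

\title{Removing the radiation-pressure density limit of the 405\,nm potassium\\ magneto-optical trap by broadening its decay cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that the light-induced repulsion in a three-dimensional magneto-optical trap (MOT) on an open transition can be made weaker than the attractive shadow force. In the $^{40}$K MOT at 405\,nm, most decays end with a resonant D-line photon. In the standard optically thin model, these photons limit the density to about $2\times10^{11}$\,cm$^{-3}$ at 10\,G/cm, for any red detuning. Spatially incoherent infrared light can broaden the 4P levels that absorb them while leaving the cooling line narrow. We derive a bound on the resulting reabsorption that holds for any photon spectrum and includes hyperfine structure. For a broadening of 1.2\,GHz, the ratio of repulsion to attraction falls from above 4 to below 0.83, and the radiation-pressure ceiling disappears. Before collisional loss is included, a stationary cloud of $3\times10^7$ atoms at 30\,$\mu$K must then have a peak density above $10^{12}$\,cm$^{-3}$. This corresponds to a phase space density above $10^{-4}$, compared with $4\times10^{-7}$ measured in the 405\,nm MOT and $6\times10^{-6}$ in a blue-detuned rubidium MOT.
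\end{abstract}

\maketitle

\section{Introduction \label{sec:intro}}

Most quantum gas experiments begin with a MOT, and its density determines how many atoms can be passed to a small conservative trap. That density is set by two collective forces. Attenuation of the trapping beams, with cross section $\sL$, compresses the cloud \cite{dalibard}. Reabsorption of fluorescence, with cross section $\sR$, expands it \cite{walker}. Experiments operate with $\sR>\sL$ \cite{debye}, which gives a density ceiling proportional to $1/(\sR-\sL)$. Compressed \cite{petrich}, dark \cite{dark}, and blue-detuned \cite{jarvis} traps raise this ceiling through a larger field gradient or a smaller scattering rate. The last two have reached a phase space density of about $6\times10^{-6}$ \cite{jarvis}, the highest we know of for an alkali MOT.

For potassium, McKay {\it et al.}\ \cite{mckay} used the narrow, open 4S $\rightarrow$ 5P line at 405\,nm. They reached 63(6)\,$\mu$K, and a density of $1.2\times10^{10}$\,cm$^{-3}$ at 75\,$\mu$K. Much colder potassium has since been prepared by other methods. Gray molasses has given a phase space density of $2\times10^{-4}$ in $^{39}$K \cite{salomon} and a temperature of 3.8\,$\mu$K in $^{41}$K \cite{nguyen}. Raman sideband cooling through the 5P level has given 4\,$\mu$K \cite{unnikrishnan}. These stages rely on a preceding MOT for their density.

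Several ways to weaken reabsorption are known. One can pump slowly \cite{cirac}, modulate the pumping light \cite{gorges}, or shift the excited level in part of the cloud with an auxiliary laser \cite{stellmer}. Radiation trapping is also less severe on an inhomogeneously broadened line \cite{fleischhauer}. Attraction has been studied in clouds made thin enough in one or two directions for fluorescence to escape \cite{lowdim}. We know of no earlier scheme that uses a decay cascade to reverse the balance of forces in three dimensions.

Here we use the fact that an open transition cools on one line and reabsorbs mainly on another. The second line can be broadened a hundredfold without broadening the first. We show that this gives $\sR<\sL$ in the 405\,nm MOT, and we bound the resulting density from below. The work is analytic, and its densities are predictions of a stated model rather than measurements. The advance is in density; we claim no new temperature limit.

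Section~\ref{sec:theory} gives the model, the ceiling of the existing trap, and the bound on reabsorption. Section~\ref{sec:setup} specifies the laser fields. Section~\ref{sec:mot} contains the main results on the force balance, compression, and density. Temperature, limitations, and extensions are taken up in Sec.~\ref{sec:conclusion}.

\begin{table}[b]
\caption{{\bf Calculated properties of the 405\,nm MOT}, without and with broadening of the cascade, at a detuning of $-\Gamma/2$ and a gradient of 10\,G/cm. The undressed trap is repumped rapidly, and the dressed trap is that of Sec.~\ref{sec:setup}. The last row refers to $3\times10^7$ atoms at 30\,$\mu$K and $R=0.03\,\Gamma$, in the broadband limit and without loss.
\label{table:main}}
\begin{tabular}{|l|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{Undressed} & \multicolumn{1}{c}{Dressed}\\ \hline
$\sL$ ($\um^2$) & $2.4\times10^{-3}$ & $7.3\times10^{-4}$\\ \hline
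$\sR/\sL$ & $>4.1$ & $<0.83$\\ \hline
Radiation-pressure ceiling & Yes & No\\ \hline
Peak density (cm$^{-3}$) & $\le2.1\times10^{11}$ & $>10^{12}$\\ \hline
\end{tabular}
\end{table}

\section{Reabsorption in the 5P Cascade: Theory and Background \label{sec:theory}}

The 5P$_{3/2}$ level has width $\Gamma=2\pi\times1.19$\,MHz and is excited at $\lambda=2\pi/k=404.5$\,nm. A fraction $b=1/6.4$ of its decays return directly to 4S. About 0.6 pass through 5S and the rest through 3D. Every indirect decay ends on a D line, 4P $\rightarrow$ 4S, with $\lD=2\pi/\kD=767$\,nm and width $\GP=2\pi\times6.04$\,MHz \cite{mckay,data}. We ignore the percent-level differences between the D1 and D2 wavelengths and widths.

\subsection{Trap model}

We use the standard model of Refs.~\cite{dalibard,walker}, with the following assumptions.
\begin{enumerate}
\item Six balanced trapping beams add in intensity and are well below saturation.
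\item Each ground hyperfine level is unpolarized. Blue fluorescence is isotropic, and sub-Doppler forces are omitted.
\item Collective forces are calculated in the far field, to first order in the optical depth.
\item Doppler and Zeeman shifts enter only through a linear friction and a linear restoring force.
\end{enumerate}

Let $R$ be the rate of 5P excitations per atom and $\Delta=-\delta\,\Gamma/2$ the detuning. Each beam contributes $R/6$, and the logarithmic slope of its Lorentzian is $4\delta/[\Gamma(1+\delta^2)]$. The force along axis $i$ is therefore $-\alpha(v_i+\Lambda_ix_i)$, where
\begin{equation}
\alpha=\frac{4\hbar k^2R}{3\Gamma}\frac{\delta}{1+\delta^2},\qquad
\Lambda_i=\frac{\mu_\mathrm{B}|\partial_iB_i|}{\hbar k}.
\label{eq:alpha}
\end{equation}
We take the effective magnetic moment to be $\mu_\mathrm{B}$. At 10\,G/cm the $\Lambda_i$ are 283, 283, and 566\,s$^{-1}$, with sum $\Lambda=1132$\,s$^{-1}$. They agree well with the relaxation times of 4\,ms and 1.8\,ms found in Ref.~\cite{mckay}.

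In a cloud of density $n$, each beam is attenuated at the rate $n\sL$ per unit length. Summed over six beams, the resulting shadow force has divergence $-\hbar kR\sL n$. Fluorescence gives a radial inverse-square force between atoms. By Gauss's theorem its divergence is $\hbar kR\sR n$, whatever its angular pattern. Here
\begin{equation}
\sR=\sum_\ell b_\ell\,\frac{k_\ell}{k}\,\sigma_\ell,
\label{eq:sR}
\end{equation}
where $b_\ell$ is the number of photons on line $\ell$ per excitation, and $\sigma_\ell$ is their mean absorption cross section per atom. Only lines ending on 4S contribute at first order in $R$.

For overdamped motion in the total static force $\bm F$, with two-body loss coefficient $\beta$, the density obeys
\begin{equation}
\partial_tn+\frac{\bm F}{\alpha}\cdot\nabla n
=\frac{\kB T}{\alpha}\nabla^2n+n\,[\Lambda-(G+\beta)n],
\label{eq:n}
\end{equation}
with
\begin{equation}
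G=\frac{\hbar kR}{\alpha}(\sR-\sL)
=u\,\frac{1+\delta^2}{2\delta}\,(\sR-\sL)
\label{eq:G}
\end{equation}
and $u=3\Gamma/2k=72.2$\,cm/s. At the peak of a stationary cloud, $\nabla n=0$ and $\nabla^2n\le0$. If $G>0$, the peak density thus satisfies $n_0\le\Lambda/G$ for any atom number and temperature. This is the radiation-pressure ceiling.

\subsection{Ceiling of the undressed trap}

Suppose that rapid repumping keeps the atoms in $F=9/2$. The resonant cross section of an unpolarized atom is $(\lambda^2/2\pi)(2F'+1)/(2F+1)$ times the branching ratio from $F'$ to $F$. For the cooling transition to $F'=11/2$ it is $\sigma_0=4.88\times10^{-3}\,\um^2$, and $\sL=\sigma_0/(1+\delta^2)$. Blue photons are scattered elastically and contribute only $b\sL$ to Eq.~(\ref{eq:sR}). By themselves they would give no ceiling.

To bound the cascade contribution from below, we keep only the route through 5S, which the atom enters in $F=9/2$. Table~\ref{table:cascade} gives the angular-momentum weights for the next two steps. The last photon has a Lorentzian spectrum of width $\GP$, so its mean cross section is half the resonant one. This route contributes
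\begin{equation}
\sigma_\mathrm{c}=0.6\,\frac{\kD}{k}\frac{\lD^2}{4\pi}
\sum p\,c^2\,\frac{2F'+1}{10}=9.8\times10^{-3}\,\um^2,
\end{equation}
where the sum equals 0.662. Inserting $\sR\ge b\sL+\sigma_\mathrm{c}$ in Eq.~(\ref{eq:G}) gives
\begin{align}
G&\ge\frac u2\left[\sigma_\mathrm{c}\delta+\frac{\sigma_\mathrm{c}-(1-b)\sigma_0}{\delta}\right]\nonumber\\
&\ge u\sqrt{\sigma_\mathrm{c}[\sigma_\mathrm{c}-(1-b)\sigma_0]}
=5.4\times10^{-9}\,\mathrm{cm^3/s}.
\label{eq:ceiling}
\end{align}
At 10\,G/cm, no red detuning allows $n_0$ to exceed $2.1\times10^{11}$\,cm$^{-3}$. The existence of a ceiling is consistent with the nearly constant peak density seen during the early decay of the trap in Ref.~\cite{mckay}.

\begin{table}[t]
\caption{{\bf Cascade through 5S.} The level 4P$_J$, $F'$ is reached from 5S, $F=9/2$ with probability $p$. It decays to 4S, $F=9/2$ with probability $c$.
\label{table:cascade}}
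\begin{tabular}{|c|c|c|c|c|c|}\hline
$J$ & 3/2 & 3/2 & 3/2 & 1/2 & 1/2\\ \hline
$F'$ & 11/2 & 9/2 & 7/2 & 9/2 & 7/2\\ \hline
$p$ & 2/5 & 16/81 & 28/405 & 11/81 & 16/81\\ \hline
$c$ & 1 & 16/27 & 7/27 & 11/27 & 20/27\\ \hline
\end{tabular}
\end{table}

\subsection{Reabsorption by a dressed atom}

Now let resonant chaotic light couple 4P$_J$ to a higher level U of width $\GU$. In frequency units the coupling is $\xi V+\xi^*V^\dagger$, where $V$ maps 4P$_J$ into U. The field $\xi$ is a complex Gaussian process with $\langle\xi(t)\xi^*(t')\rangle=e^{-\gamma|t-t'|}$. Let $v^2$ be the smallest eigenvalue of $V^\dagger V$ on 4P$_J$. Then
\begin{equation}
w_J=2v^2/\gamma
\end{equation}
is the slowest Einstein pumping rate out of that level.

Noise shared by two atoms need not bring them out of resonance with each other, so spatial coherence matters. We take the field correlation to be a temporal factor times a degree of coherence $\mu(\bm s)$, where $\bm s$ separates the emitter from the absorber. We first show that in the broadband limit, $\gamma\to\infty$ at fixed $w_J$, the mean reabsorption cross section obeys
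\begin{equation}
\sigma(\bm s)\le\frac{(2J+1)\lD^2}{4\pi}\,
\frac{\GP}{\GP+(1-|\mu|^2)\,w_J}.
\label{eq:bound}
\end{equation}

Write the field at the absorber as $\xi=\mu\xi_e+\sqrt{1-|\mu|^2}\,\xi'$. Here $\xi_e$ is the suitably retarded field at the emitter, and $\xi'$ is independent of it. The emitted light does not depend on $\xi'$. For fixed $\xi_e$, its first-order correlation function is a mixture of definite wave packets. Absorption is linear in this function, so it suffices to treat one arbitrary packet, with photon flux $\Phi(t)$ and polarization $\epsilon$.

To first order in the packet, the absorber's amplitude $\psi$ in 4P$_J\oplus$U satisfies
\begin{equation}
\dot\psi=-[K_0+iH_0+i(\xi V+\xi^*V^\dagger)]\psi+f(t).
\label{eq:psi}
\end{equation}
The Hermitian operator $H_0$ contains all hyperfine and Zeeman terms, and $K_0$ equals $\GP/2$ on 4P$_J$ and $\GU/2$ on U. The source $f$ lies in 4P$_J$, whose projector we call $\Pi$. For an initial ground state $g$,
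\begin{equation}
\|f\|^2=\frac{\GP}{4}\frac{3\lD^2}{2\pi}\,\Phi\,\|d_\epsilon g\|^2,
\label{eq:f}
\end{equation}
with the dipole operators normalized by $\sum_\epsilon d_\epsilon d_\epsilon^\dagger=\Pi$. The average of $\|d_\epsilon g\|^2$ over either ground hyperfine level is $(2J+1)/6$. Photons are removed from the packet at the rate $2\,\mathrm{Re}\langle f,\psi\rangle$.

In the broadband limit the average over $\xi'$ can be taken exactly \cite{noise}. The mean amplitude $\bar\psi$ obeys Eq.~(\ref{eq:psi}) with $\xi$ replaced by $\mu\xi_e$, and $K_0$ replaced by
\begin{equation}
K=K_0+(1-|\mu|^2)\frac{V^\dagger V+VV^\dagger}{\gamma}\ge\frac{\Gamma'}{2}\Pi,
\end{equation}
where $\Gamma'=\GP+(1-|\mu|^2)w_J$. The Hermitian terms, including the shared noise, drop out of the equation for the norm:
\begin{equation}
\frac{d}{dt}\|\bar\psi\|^2=2\,\mathrm{Re}\langle f,\bar\psi\rangle-2\langle\bar\psi,K\bar\psi\rangle .
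\end{equation}
Since $\bar\psi$ starts from zero, the absorption probability $\mathcal P=2\,\mathrm{Re}\int\langle f,\bar\psi\rangle dt$ is at least $\Gamma'\int\|\Pi\bar\psi\|^2dt$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\mathcal P^2\le4\int\|f\|^2dt\int\|\Pi\bar\psi\|^2dt
\le\frac{4\mathcal P}{\Gamma'}\int\|f\|^2dt .
\end{equation}
Dividing by $\mathcal P\int\Phi\,dt$, using Eq.~(\ref{eq:f}), and averaging over $g$ proves Eq.~(\ref{eq:bound}).

\subsection{Finite bandwidth}

The required intensity grows with $\gamma$, so we also need a bound at finite bandwidth. Let $H_\mathrm{P}$ and $H_\mathrm{U}$ be the two blocks of $H_0$, measured from the level centroids, and let $h=\|H_\mathrm{P}\|+\|H_\mathrm{U}\|$. Suppose that $\|V\|^2\le3v^2/2$, as holds for the transitions used below. For independently dressed atoms and any $\gamma$, we show that
\begin{align}
\sigma&\le\frac{(2J+1)\lD^2}{4\pi}\frac{\GP}{w_J}\,C,\label{eq:finite}\\
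C&=1+\frac{\GU}{2\gamma}+\frac{w_J}{4\gamma}+\frac{(1.12\,w_J+h)^2}{\gamma^2}.\nonumber
\end{align}

The incident light is now independent of the stationary process $\xi$, so its frequency components contribute separately. Take a source $fe^{-i\omega t}$ with $\|f\|=1$, and let $\Psi(\xi)$ be the mean of $\psi e^{i\omega t}$ conditioned on the present value of $\xi$. The usual equation for such averages \cite{noise} is
\begin{equation}
[\gamma\mathcal N+K_0+i(H_0-\omega)+i(\xi V+\xi^*V^\dagger)]\Psi=f,
\label{eq:marginal}
\end{equation}
where $-\gamma\mathcal N$ is the Ornstein--Uhlenbeck generator. The operator $\mathcal N$ is self-adjoint and nonnegative in the Gaussian measure. The functions $1$, $\xi$, and $|\xi|^2-1$ are orthonormal eigenfunctions with eigenvalues 0, 1, and 2.

Define the Gaussian averages $\psi_0=\langle\Pi\Psi\rangle$, $\psi_1=\langle\xi^*(1-\Pi)\Psi\rangle$, and $\psi_2=\langle(|\xi|^2-1)\Pi\Psi\rangle$. Projecting Eq.~(\ref{eq:marginal}) gives, without truncation,
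\begin{align}
[\GP/2+i(H_\mathrm{P}-\omega)]\psi_0+iV^\dagger\psi_1&=f,\label{eq:p0}\\
[\gamma'+i(H_\mathrm{U}-\omega)]\psi_1+iV(\psi_0+\psi_2)&=0,\label{eq:p1}
\end{align}
with $\gamma'=\gamma+\GU/2$. The absorption rate is $2y$, where $y=\mathrm{Re}\langle f,\psi_0\rangle\le\|\psi_0\|$. The real part of the inner product of Eq.~(\ref{eq:marginal}) with $\Psi$ gives
\begin{equation}
y\ge\gamma'\|\psi_1\|^2+2\gamma\|\psi_2\|^2.
\label{eq:diss}
\end{equation}

Put $X=|\omega|+\|H_\mathrm{U}\|$. By Eq.~(\ref{eq:p1}),
$\|\psi_0\|\le\sqrt{\gamma'^2+X^2}\,\|\psi_1\|/v+\|\psi_2\|$.
The Cauchy--Schwarz inequality and Eq.~(\ref{eq:diss}) then yield
\begin{equation}
y\le\frac{\gamma'^2+X^2}{\gamma'v^2}+\frac1{2\gamma}
\le\frac{2}{w_J}\left[\frac{\gamma'}{\gamma}+\frac{X^2}{\gamma^2}+\frac{w_J}{4\gamma}\right].
\label{eq:y}
\end{equation}
To control large $|\omega|$, we use Eqs.~(\ref{eq:p0}) and (\ref{eq:diss}):
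\begin{equation}
(|\omega|-\|H_\mathrm{P}\|)\,y\le1+\|V\|\,\|\psi_1\|\le1+\sqrt{3w_Jy/4}.
\end{equation}
Hence either $y\le2/w_J$, or $X<h+(1/2+\sqrt{3/8})\,w_J<h+1.12\,w_J$. In the second case we apply Eq.~(\ref{eq:y}). Both cases give $y\le2C/w_J$, which with Eq.~(\ref{eq:f}) proves Eq.~(\ref{eq:finite}).

\section{Laser and MOT Configuration \label{sec:setup}}

A broadened D line no longer resolves the ground hyperfine levels, so we also repump at 405\,nm. Each trapping beam carries two frequencies, detuned by $-\Gamma/2$ from $F=9/2\rightarrow F'=11/2$ and from $F=7/2\rightarrow F'=9/2$. Both components cool and confine, and Eq.~(\ref{eq:alpha}) applies with $\delta=1$ and with $R$ the total excitation rate. We neglect excitation of the other 5P hyperfine levels, which are about ten or more line widths away.

Direct decay from $F'=9/2$ ends in $F=7/2$ with probability $11/27$. The two absorption cross sections are therefore
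\begin{align}
\sigma_1&=\sigma_0/2=2.44\times10^{-3}\,\um^2,\nonumber\\
\sigma_2&=\frac{b\lambda^2}{4\pi}\,\frac{10}{8}\,\frac{11}{27}=1.04\times10^{-3}\,\um^2 .
\end{align}
The intensity ratio of the two components controls the ground populations $P_1$ and $P_2=1-P_1$. We set it so that the components are equally attenuated, $P_1\sigma_1=P_2\sigma_2$. Then
\begin{equation}
\sL=\frac{\sigma_1\sigma_2}{\sigma_1+\sigma_2}=7.27\times10^{-4}\,\um^2 .
\label{eq:sL}
\end{equation}
With this choice we do not need to know the hyperfine branching of the dressed cascade. A total blue intensity of 15\,mW/cm$^2$ gives $R=0.03\,\Gamma$.

The dressing beam is linearly polarized and uniform over the cloud. It contains light at 1178\,nm, on 4P$_{3/2}\rightarrow$ 3D$_{5/2}$, and at 1244\,nm, on 4P$_{1/2}\rightarrow$ 5S$_{1/2}$. Both upper levels decay to 4P, so no radiative loss channel is opened. The squared Clebsch--Gordan coefficients are $2/5$ and $3/5$ for the first transition and $1/3$ for the second. Thus no 4P sublevel is dark, and $\|V\|^2\le3v^2/2$.

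We choose $w_{3/2}=w$ and $w_{1/2}=w/2$, so that both D lines have the same bound
\begin{equation}
\sD=\frac{\lD^2}{\pi}\frac{\GP}{w}.
\end{equation}
For $w=2\pi\times1.2$\,GHz, $\sD=9.42\times10^{-4}\,\um^2$. We take $\gamma/2\pi=5$\,GHz and 3\,GHz for the two colors. The hyperfine splittings \cite{data} give $h/2\pi<0.1$\,GHz and $0.3$\,GHz, respectively, so $C<1.16$ for both.

A photon flux $\Phi$ at wavelength $\lambda_\mathrm{IR}$ gives $w_J=3c_\mathrm{m}\lambda_\mathrm{IR}^2A\Phi/4\pi\gamma$, where $c_\mathrm{m}$ is the smallest squared coefficient above. The Einstein coefficients are $A\approx2.4\times10^7$\,s$^{-1}$ and $7.5\times10^6$\,s$^{-1}$. The intensities are then 1.3 and 1.2\,kW/cm$^2$, or 7\,W in total over a spot 0.6\,mm in diameter.

For the spatial incoherence we assume a paraxial Gaussian angular spectrum with rms transverse wave number $q=0.267\,\um^{-1}$, a divergence of about 50\,mrad. Its Fourier transform gives
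\begin{equation}
|\mu|^2=m\,e^{-mq^2\rho^2/2},\quad
m=\frac{1}{1+(q^2z/2k_\mathrm{IR})^2},
\label{eq:mu}
\end{equation}
for separations $\rho$ across the beam and $z$ along it. The small divergence limits the recoil from stimulated transitions. To cancel the mean push of the beam, its direction is reversed every few microseconds, which is long compared with the cascade and short compared with the damping time. We treat the reversal as instantaneous. The two directions must not be on together, since each stimulated exchange between them would transfer $2\hbar k_\mathrm{IR}$.

\section{Dressed 4S $\rightarrow$ 5P MOT of $^{40}$K \label{sec:mot}}

\subsection{Reversal of the force balance}

We first treat all atoms as independently dressed, and restore the correlated neighbors in Sec.~\ref{sec:virial}.

A blue photon that returns its emitter to the initial hyperfine level has one of the laser frequencies, and is reabsorbed with cross section $\sL$. The only other blue photons come from the Raman process $7/2\rightarrow F'=9/2\rightarrow9/2$. They are detuned by $-\Gamma/2$ from $F=9/2\rightarrow F'=9/2$, and their cross section is $(10/12)(16/27)P_1\sigma_1<\sL$. Blue light therefore contributes at most $b\sL$ to $\sR$.

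Each cascade emits exactly one D photon, however often the dressing light cycles the atom. Equations~(\ref{eq:sR}) and (\ref{eq:finite}) now give our main result,
\begin{equation}
\frac{\sR}{\sL}\le b+(1-b)\,\frac{Cw_\mathrm{c}}{w},
\label{eq:main}
\end{equation}
where
\begin{equation}
w_\mathrm{c}=\frac{\kD}{k}\frac{\lD^2\GP}{\pi\sL}=2\pi\times0.82\,\mathrm{GHz}.
\end{equation}
For $w>Cw_\mathrm{c}$ we have $G<0$. The collective force then has negative divergence wherever there are atoms, for any cloud shape, and there is no radiation-pressure ceiling.

The parameters of Sec.~\ref{sec:setup} give $\sR/\sL<0.83$. Lowering $b$ to $1/7.1$, the edge of the uncertainty quoted in Ref.~\cite{mckay}, raises this only to 0.90. For stronger and broader dressing the bound approaches $b=0.16$. On a closed transition, $b=1$, Eq.~(\ref{eq:main}) gives no gain.

\subsection{Compression and loss}

When thermal diffusion is negligible, Eq.~(\ref{eq:n}) can be integrated along each trajectory $\dot{\bm r}=\bm F/\alpha$. For $G\le0$, the local density and the surviving fraction $S$ obey
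\begin{equation}
\dot n\ge n(\Lambda-\beta n),\qquad \dot S=-\beta nS.
\end{equation}
It follows that $dt/dn\le1/[n(\Lambda-\beta n)]$ and $d\ln S/dn\ge-\beta/(\Lambda-\beta n)$ for $n<\Lambda/\beta$. Starting from $n_\mathrm{i}$, every larger density $n<\Lambda/\beta$ is thus reached, with
\begin{equation}
t\le\frac1\Lambda\ln\frac{n(\Lambda-\beta n_\mathrm{i})}{n_\mathrm{i}(\Lambda-\beta n)},
\qquad
S\ge\frac{\Lambda-\beta n}{\Lambda-\beta n_\mathrm{i}} .
\label{eq:compress}
\end{equation}
With the value $\beta=2\times10^{-10}$\,cm$^3$/s measured in the undressed trap \cite{mckay}, $\Lambda/\beta=5.7\times10^{12}$\,cm$^{-3}$. Compression from $1.2\times10^{10}$ to $10^{12}$\,cm$^{-3}$ then takes at most 4.1\,ms and retains at least 82\% of the atoms.

\subsection{Density at finite temperature \label{sec:virial}}

We next include thermal motion and the finite coherence length of the dressing light. We work in the broadband limit and omit loss. Consider any stationary cloud of $N$ atoms, with kinetic temperature $T$, peak density $n_0$, and extent at most $L$ along the dressing beam. Define $a$ by $N=4\pi n_0a^3/3$. No symmetry of the cloud is assumed.

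Stationarity of $\langle r^2\rangle$ and $\langle\bm r\cdot\bm v\rangle$ gives the virial relation
\begin{equation}
\alpha\sum_i\Lambda_i\int n\,x_i^2\,d^3r=3N\kB T+W,
\label{eq:virial}
\end{equation}
where $W$ is the virial of the collective forces. Gravity only shifts the origin. We bound the left side from below and $W$ from above.

A volume-preserving rescaling of the axes replaces each $\Lambda_i$ by the geometric mean $\bar\Lambda=357$\,s$^{-1}$. Among densities bounded by $n_0$, a uniform ball has the least second moment. The left side of Eq.~(\ref{eq:virial}) is therefore at least $3N\alpha\bar\Lambda a^2/5$.

The shadow force is a pairwise attraction along the beam axes. Its virial is negative, and we discard it. Dipole emission sends at most a fraction $3/8\pi$ of its photons into unit solid angle. By Eq.~(\ref{eq:bound}), the repulsion between two atoms is thus at most
\begin{equation}
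\frac{\hbar kR}{4\pi s^2}\left\{b\sL+\frac32(1-b)\frac{\kD}{k}\sD\,[1+E(\bm s)]\right\},
\label{eq:pair}
\end{equation}
where $E=|\mu|^2/(1+\varepsilon-|\mu|^2)$ and $\varepsilon=\GP/w$. The bounds on $E$ below hold for either color. The virial is one half of the double integral of $n(\bm r)n(\bm r')$ times $s$ times the pair force.

For the terms without $E$, we use the fact that symmetric decreasing rearrangement cannot lower the Coulomb integral \cite{lieb}. For a radial density that integral is $\int_0^\infty N(r)^2r^{-2}dr$, where the enclosed number satisfies $N(r)\le N\min(1,r^3/a^3)$. Hence
\begin{equation}
\iint\frac{n(\bm r)n(\bm r')}{s}\le\frac{6N^2}{5a}=\frac{8\pi}{5}Nn_0a^2 .
\label{eq:coulomb}
\end{equation}

For the correlated neighbors, Eq.~(\ref{eq:mu}) gives at each $z$
\begin{equation}
\int E\,d^2\rho=\frac{2\pi}{mq^2}\ln\frac{1+\varepsilon}{1+\varepsilon-m}\le A_\mathrm{c},
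\end{equation}
where $A_\mathrm{c}=(2\pi/q^2)\ln(1+1/\varepsilon)$, because the middle expression increases with $m\le1$. Also $E\le1/\varepsilon$. Under these two constraints $\int(E/\rho)\,d^2\rho$ is largest when $E$ fills a disk of radius $\rho_0=\sqrt{\varepsilon A_\mathrm{c}/\pi}$. It follows that $\int(E/s)\,d^2\rho\le A_\mathrm{c}\min(2/\rho_0,1/|z|)$. Integrating over $|z|\le L$ and using $n(\bm r')\le n_0$, we find
\begin{align}
\iint\frac{n(\bm r)n(\bm r')E}{s}&\le\chi\,\frac{8\pi}{5}Nn_0a^2,\label{eq:chi}\\
\chi&=\frac{5A_\mathrm{c}}{4\pi a^2}\left(1+\ln\frac{2L}{\rho_0}\right).\nonumber
\end{align}
Our parameters give $A_\mathrm{c}=467\,\um^2$ and $\rho_0=0.87\,\um$. For $L=1$\,mm, $\chi\approx(40\,\um/a)^2$.

Equations~(\ref{eq:pair})--(\ref{eq:chi}) give $W\le N\hbar kR\,n_0a^2\sigma_+/5$, where
\begin{equation}
\sigma_+=b\sL+\frac32(1-b)\frac{\kD}{k}\sD(1+\chi).
\end{equation}
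Since $\hbar kR/\alpha=u$, the virial relation becomes
\begin{equation}
n_0\ge\frac{3\bar\Lambda}{u\sigma_+}\left(1-\frac{5\kB T}{\alpha\bar\Lambda a^2}\right).
\label{eq:lower}
\end{equation}
At fixed $N$, lowering $n_0$ increases $a$, and so increases the right side wherever it is positive. If one value of $n_0$ violates Eq.~(\ref{eq:lower}), all smaller values do too.

Take $N=3\times10^7$, $R=0.03\,\Gamma$, and $T=30\,\mu$K, so that $\kB T/\alpha\bar\Lambda=(48\,\um)^2$. For $n_0=10^{12}$\,cm$^{-3}$ we have $a=193\,\um$, $\chi=0.044$, and $\sigma_+=7.7\times10^{-4}\,\um^2$. The right side of Eq.~(\ref{eq:lower}) is then $1.3\times10^{12}$\,cm$^{-3}$. Every such stationary cloud therefore has
\begin{equation}
n_0>10^{12}\,\mathrm{cm^{-3}},\qquad n_0\lambda_\mathrm{dB}^3>1.2\times10^{-4},
\end{equation}
where $\lambda_\mathrm{dB}$ is the thermal de Broglie wavelength. This density is more than four times the ceiling of the undressed trap in the same model, although the bound takes no credit for the shadow force.

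If the temperature is instead the 75\,$\mu$K measured in Ref.~\cite{mckay}, the same test gives $n_0>7\times10^{11}$\,cm$^{-3}$ and a phase space density above $2\times10^{-5}$. That is still fifty times the value measured there, and three times that of Ref.~\cite{jarvis}.

\section{Prospects and Conclusions \label{sec:conclusion}}

Temperature is an input to Eq.~(\ref{eq:lower}). Our choice of 30\,$\mu$K rests on the following estimate, which is not a bound. At $\delta=1$, Doppler theory gives $\kB T=Z\hbar\Gamma/4$, where $Z(\hbar k)^2$ is the momentum variance per excitation. Blue absorption and emission contribute $1+b$ to $Z$. In each cascade, the first and last photons contribute 0.02 and 0.28. If the dressing equalizes the coupled sublevels, the atom stays in them for at most $2.5/\GP$ and spontaneously emits about one photon near 1.2\,$\um$. For a geometric number distribution, these photons and the associated absorptions contribute $3(k_\mathrm{IR}/k)^2=0.35$. About 750 stimulated transitions, each of variance $(\hbar q)^2$, add 0.22. The total is $Z\approx1.9$, or 27\,$\mu$K, close to the 23.5\,$\mu$K calculated for the undressed trap \cite{mckay}.

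The model has limits that an experiment would have to test. A uniform ball with our example parameters has a blue optical depth of 0.28 across its diameter, and a D-line depth near or below 0.2 along its radius. Further compression eventually invalidates the optically thin approximation, so we do not claim a collapse. We have bounded the effects of loss and of thermal motion separately, not together. The coefficient $\beta$ is unknown in the presence of the dressing light, and even its undressed value restricts the dense stage to several milliseconds. Finally, at 7.5\,G/cm and $-1.5$\,MHz, the upper bound from Eq.~(\ref{eq:ceiling}) is about seven times the density measured in Ref.~\cite{mckay}. That bound omits the 3D route, repump fluorescence, and saturation, but the gap warns that absolute densities are less certain than the comparison between the two traps.

The main technical demand is a spatially incoherent infrared source of several watts, which we have not designed. Its mean light shifts on the cooling line can be absorbed in the detuning if the beam is uniform. The 5P$_{3/2}\rightarrow$ 10S line lies about 70\,GHz above the 1178\,nm transition \cite{data}, so the spectral wing on that side should be filtered.

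To conclude, cascade photons impose a density ceiling on the 405\,nm potassium MOT, and broadening the 4P levels by about 1\,GHz removes it within the standard trap model. The predicted density exceeds $10^{12}$\,cm$^{-3}$ at only 10\,G/cm, which would provide a dense starting point for a dipole trap or for sub-Doppler cooling. The trap would also allow long-range attractive light forces \cite{lowdim} to be studied in three dimensions. The derivations of Eqs.~(\ref{eq:bound}) and (\ref{eq:finite}) use nothing specific to potassium, and they carry over to the corresponding cascades in sodium, rubidium, and cesium.

\end{document}
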